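\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Combinatorial interpretations of Lucas atoms\\ and of all polynomial Lucas analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lucas analogue of a quotient of products of integers is formed by putting the Lucas polynomial $\{n\}\in\bbN[s,t]$ in place of each factor $n$. Bennett, Carrillo, Machacek, and Sagan asked what such an analogue counts when it is a polynomial, and Sagan and Tirrell reduced the question to the Lucas atoms $P_n(s,t)$. We construct, for every $n$, a set of linked pairs of signed tilings whose generating function is $P_n$. This gives a combinatorial interpretation of every polynomial Lucas analogue. A second and simpler model, which only restricts the lengths of runs of dominoes, accounts for all but $n^{o(1)}$ of the coefficients of $P_n$. Together with two direct counts it gives every coefficient when $n$ has at most four odd prime factors. Finally, we prove that for each even $k\ge4$ the coefficient of $s^k$ in the atoms is not counted by any fixed rule built from linear inequalities, congruences, and coprimality with $n$.
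\end{abstract}

\section{Introduction}

Given variables $s$ and $t$, the {\em Lucas polynomials} are determined by $\{0\}=0$, $\{1\}=1$, and
$$
\{n\}=s\{n-1\}+t\{n-2\}.
$$
They become the Fibonacci numbers at $(s,t)=(1,1)$, the integers at $(2,-1)$, and the $q$-integers $(1-q^n)/(1-q)$ at $(1+q,-q)$. They also count tilings. Write $\cT(n)$ for the set of ways to cover a row of $n$ cells by monominoes and dominoes. The {\em weight} of an object with $i$ monominoes and $j$ dominoes is $s^it^j$, and the weight of a set is the sum of the weights of its elements. Removing the last tile shows that $\{n\}=\wt\cT(n-1)$.

The {\em Lucas analogue} of a quotient $a_1\cdots a_m/b_1\cdots b_m$ of positive integers is
\begin{equation}\label{Q}
Q=\frac{\{a_1\}\cdots\{a_m\}}{\{b_1\}\cdots\{b_m\}}.
\end{equation}
Since $\{1\}=1$, nothing is lost by taking equally many factors above and below. Bennett, Carrillo, Machacek, and Sagan~\cite{bcms} raised two questions about $Q$. When does it lie in $\bbN[s,t]$, where $\bbN=\{0,1,2,\dots\}$? And when it does, what does it count?

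Sagan and Tirrell~\cite{st} settled the first question by introducing the {\em Lucas atoms}. These are $P_1=1$, $P_2=s$, and
\begin{equation}\label{atom}
P_n(s,t)=\prod_{\substack{1\le j<n/2\\ \gcd(j,n)=1}}\bigl(s^2+(2+\zeta^j+\zeta^{-j})\,t\bigr)\qquad(n\ge3),
\end{equation}
where $\zeta$ is any primitive $n$th root of unity. For $n\ge2$ the specialization $P_n(1+q,-q)$ is the cyclotomic polynomial $\Phi_n(q)$. To illustrate,
$$
P_5=s^4+3s^2t+t^2,\qquad P_6=s^2+3t,\qquad P_{15}=s^8+9s^6t+26s^4t^2+24s^2t^3+t^4 .
$$

\begin{thm}[\cite{st}]\label{ST}
The atoms are pairwise coprime elements of $\bbN[s,t]$, and $\{n\}=\prod_{d\mid n}P_d$. Put
$e_d=\#\{i: d\mid a_i\}-\#\{i: d\mid b_i\}$. Then $Q$ is a polynomial if and only if $e_d\ge0$ for all $d\ge2$, and in that case $Q=\prod_{d\ge2}P_d^{e_d}$.
\end{thm}

By M\"obius inversion every atom is itself a Lucas analogue. So the second question, in full generality, is the question of what the atoms count. The proof of positivity in~\cite{st} uses the real factors in~\eqref{atom} and does not answer it.

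Progress on the second question has been made one family at a time. The analogues of the binomial coefficients were interpreted by Gessel and Viennot~\cite{gv}, Benjamin and Plott~\cite{bp}, and Sagan and Savage~\cite{ss}. The lattice path method of~\cite{bcms} extends this to the Catalan and Fuss-Catalan numbers and to their versions in types $B$ and $D$. A model for the Narayana numbers due to Nenashev is reported in~\cite{st}. As far as we know, atoms have been interpreted only for special $n$, such as primes and twice primes, where they come from linear and circular tilings. For related work see~\cite{bcpt} on alternating gamma vectors, \cite{ammr} on the arithmetic of atoms, and~\cite{ber,dqwz} on Schur positivity.

Our goal is to interpret all of the atoms, and to find out how simple an interpretation can be. In Section~\ref{sec:atoms} we define a set $\cX_n$ of linked pairs of signed tilings and prove that $\wt\cX_n=P_n$. This gives a model for every polynomial Lucas analogue. One condition in the definition of $\cX_n$ compares two counts and cannot be read off tile by tile, so we go on to ask when such a condition can be avoided. In Section~\ref{sec:runs} we give a model in which only the lengths of runs of dominoes are restricted. It covers all but at most $m/2$ coefficients of~\eqref{Q} and all but $n^{o(1)}$ coefficients of $P_n$. The exceptions belong to the smallest powers of $s$, and these are the subject of Section~\ref{sec:few}. There we treat $s^0$ and $s^2$, which completes the simple model when $n$ has at most four odd prime factors. We then prove that from $s^4$ on, no linear rule can work for all $n$. The last section collects some comments and questions.

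\section{Lucas atoms}\label{sec:atoms}

Fix $n\ge3$, and let $\phi$ be Euler's function. Cut a row of $\phi(n)$ cells into {\em slots} of two cells, labeled by the integers $j$ with $1\le j<n/2$ and $\gcd(j,n)=1$. A {\em signed tiling} fills each slot with two monominoes, a domino marked $+$, or a domino marked $-$. We record a signed tiling as a set $v$ of units of $\bbZ/n\bbZ$, putting $j$ or $-j$ in $v$ when slot $j$ holds a domino with that sign. Figure~\ref{signed} shows an example. Thus signed tilings are the sets of units containing no pair $\{j,-j\}$. We order them lexicographically, although any fixed order would do.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw (0,0) grid (8,1);
\foreach \x in {.5,1.5,...,7.5} \fill (\x,.5) circle (.1);
\draw (2.5,.5)--(3.5,.5) (6.5,.5)--(7.5,.5);
\node at (3,1.35){$+$};
\node at (7,1.35){$-$};
\node at (1,-.45){$1$};
\node at (3,-.45){$2$};
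\node at (5,-.45){$4$};
\node at (7,-.45){$7$};
\end{tikzpicture}
\caption{The signed tiling $v=\{2,-7\}$ for $n=15$, of weight $s^4t^2$}
\label{signed}
\end{figure}

Two signed tilings $v,w$ have the same {\em shape} if their dominoes lie in the same slots. In this case let
$$
\delta(v,w)=\sum_{j\in v\setminus w}j\ \in\ \bbZ/n\bbZ .
$$
Multiplication by a unit $\eps$ permutes the signed tilings, preserving weight and equality of shape. If $u,v,w$ have the same shape, then checking one slot at a time gives
\begin{equation}\label{cocycle}
\delta(u,v)+\delta(v,w)=\delta(u,w)\qquad\text{and}\qquad\delta(\eps v,\eps w)=\eps\,\delta(v,w).
\end{equation}

Let $A$ be a set of primes dividing $n$, and put $c_A=\sum_{p\in A}n/p$. Define $\eps_A\in\bbZ/n\bbZ$ as follows: if $p^a$ exactly divides $n$, then $\eps_A\equiv-1\pmod{p^a}$ for $p\in A$ and $\eps_A\equiv1\pmod{p^a}$ for $p\notin A$. We call $A$ a {\em link} from $v$ to $w$ if $v$ and $\eps_Aw$ have the same shape and
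$$
\delta(v,\eps_Aw)=c_A .
$$
A link is {\em even} or {\em odd} according to the parity of $|A|$. Say that $w$ is an {\em ally} of $v$ if there is an even link from $v$ to $w$, and an {\em opponent} of $v$ if there is an odd one. Finally, $v$ {\em survives} if it is preceded by at least as many allies as it has opponents. Our set is
$$
\cX_n=\{(v,A,w)\ :\ \text{$v$ and $w$ survive and $A$ is a link from $v$ to $w$}\},
$$
with $\wt(v,A,w)=\wt v$. We also let $\cX_2$ consist of a single monomino.

For example, take $n=5$. The only even links are the empty links from a tiling to itself. Each of $\{1\}$ and $\{-1,2\}$ is its own opponent, while $\{1,2\}$ and $\{1,-2\}$ oppose each other. The survivors are $\emptyset$, $\{-1\}$, $\{2\}$, $\{-2\}$, $\{-1,-2\}$, and so $\wt\cX_5=s^4+3s^2t+t^2$. For $n=6$ there are no odd links, and all three signed tilings survive. Besides the three empty links there is the link $\{2,3\}$ from $\{-1\}$ to itself, giving $\wt\cX_6=s^2+3t$.

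We first show that links can be reversed and composed. Here $\triangle$ denotes symmetric difference.

\begin{lem}\label{links}
The empty set is a link from $v$ to $v$. If $A$ is a link from $u$ to $v$, then it is a link from $v$ to $u$. If moreover $B$ is a link from $v$ to $w$, then $A\triangle B$ is a link from $u$ to $w$.
\end{lem}
\begin{proof}
The first statement is clear. Multiplication by $\eps_A$ negates $n/p$ for $p\in A$ and fixes it for $p\notin A$. Hence
$$
\eps_A\eps_B=\eps_{A\triangle B}\qquad\text{and}\qquad c_A+\eps_Ac_B=c_{A\triangle B}.
$$
The conditions on shapes follow from the first of these equations. Using~\eqref{cocycle},
$$
\delta(v,\eps_Au)=-\eps_A\,\delta(u,\eps_Av)=-\eps_Ac_A=c_A
$$
and
$$
\delta(u,\eps_{A\triangle B}w)=\delta(u,\eps_Av)+\eps_A\,\delta(v,\eps_Bw)=c_A+\eps_Ac_B=c_{A\triangle B},
$$
as required.
\end{proof}

\begin{thm}\label{main}
For all $n\ge2$ we have $P_n(s,t)=\wt\cX_n$.
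\end{thm}
\begin{proof}
Assume $n\ge3$. We evaluate in two ways the sum
$$
S=\sum_{(v,A,w)}(-1)^{|A|}\wt v,
$$
taken over all triples in which $A$ is a link from $v$ to $w$.

First work in $\bbZ[s,t][X]/(X^n-1)$. Summing over the pairs $v,w'$ of the same shape, one slot at a time, gives
$$
F:=\sum_{v,w'}(\wt v)\,X^{\delta(v,w')}=\prod_{j}\bigl(s^2+(2+X^j+X^{-j})\,t\bigr),
$$
where $j$ runs over the labels of the slots. Put
$$
\Delta=\prod_{p\mid n}(1-X^{-n/p})=\sum_A(-1)^{|A|}X^{-c_A}.
$$
The substitution $w'=\eps_Aw$ shows that $S$ is the coefficient of $X^0$ in $\Delta F$. At a primitive $n$th root of unity $F$ takes the value $P_n$ by~\eqref{atom}, and at every other $n$th root of unity $\Delta$ vanishes. It follows that $\Delta F=P_n\Delta$. If $p\in A$ and $p^a$ exactly divides $n$, then $c_A\equiv n/p\not\equiv0\pmod{p^a}$. So the coefficient of $X^0$ in $\Delta$ is $1$, and $S=P_n$.

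Now group the terms of $S$. By Lemma~\ref{links}, being joined by a link is an equivalence relation on signed tilings, and weight is constant on each class. Fix a class. The links from a member to itself form a group $H$ under $\triangle$. This group is the same for all members because $\triangle$ is commutative, and the links from one member to another form a coset of $H$.

Suppose that $H$ contains an odd set. Then half of each coset is odd, so the class contributes $0$ to $S$. Also every member has the whole class as its opponents, while it is preceded by only a proper subset of the class. So nobody survives.

Suppose instead that all sets in $H$ are even. Then the class splits into two parties, of sizes $a\ge b\ge0$, with even links inside each party and odd links between the two. Its contribution to $S$ is the common weight times
$$
|H|\,(a^2+b^2-2ab)=|H|\,(a-b)^2 .
$$
Nobody in the party of size $b$ survives, and the survivors in the other party are its last $a-b$ members. There are $|H|$ links from each survivor to each survivor. So in both cases the class contributes equally to $S$ and to $\wt\cX_n$.
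\end{proof}

Weighting a tuple by the product of the weights of its entries, we obtain the following from Theorems~\ref{ST} and~\ref{main}.

\begin{cor}\label{all}
Every Lucas analogue~\eqref{Q} which is a polynomial is the weight of the Cartesian product $\prod_{d\ge2}\cX_d^{\,e_d}$.\hfill$\square$
\end{cor}

The corollary applies with no distinction of cases to the Catalan, Fuss-Catalan, rational Catalan, and Narayana analogues of~\cite{bcms}, whose polynomiality is proved in~\cite{bcms,st}. It also applies to every other quotient whose $q$-analogue is a polynomial, such as the hook length formula or the Weyl dimension formula. For instance, the Catalan number of the Coxeter group $H_3$ has analogue
$$
\frac{\{12\}\{16\}\{20\}}{\{2\}\{6\}\{10\}}=\wt\bigl(\cX_4^{\,3}\times\cX_8\times\cX_{12}\times\cX_{16}\times\cX_{20}\bigr).
$$

The definition of $\cX_n$ uses only arithmetic modulo $n$. The proof does not assume that $P_n$ has nonnegative coefficients; this comes out of the squares $(a-b)^2$. Membership in $\cX_n$ can also be tested in time polynomial in $n$. Indeed, the proof shows that $v$ survives exactly when it has at least as many even links to earlier tilings as it has odd links. For each of the at most $n$ sets $A$, the relevant tilings $w$ have a fixed shape and their signs satisfy one linear congruence. So they can be counted slot by slot.

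\section{Runs of dominoes}\label{sec:runs}

We now turn to models with no condition like survival. The following formula for a gamma coefficient is an instance of Lagrange inversion. A closely related one is used by Dai, Qiu, Wang, and Zhang~\cite{dqwz}. Give $s$ degree $1$ and $t$ degree $2$.

\begin{lem}\label{extract}
Let $Q(s,t)$ be a homogeneous polynomial of degree $D$, and put $f(q)=Q(1+q,-q)$. If $D=k+2j$ with $k,j\in\bbN$, then
$$
[s^kt^j]\,Q=[z^j]\,\frac{(1+z)f(-z)}{(1-z)^{k+1}} .
$$
\end{lem}
\begin{proof}
By linearity we may take $Q=s^{D-2i}t^i$, so that $f(-z)=z^i(1-z)^{D-2i}$. With $h=j-i$ the right side is $[z^h](1+z)(1-z)^{2h-1}$. This is $0$ for $h<0$ and $1$ for $h=0$. For $h>0$ it is $(-1)^h\bigl(\binom{2h-1}{h}-\binom{2h-1}{h-1}\bigr)=0$.
\end{proof}

A {\em $k$-diagram of size $D$} is a list of tiled rows, possibly empty, with $D$ cells in all. The first row has exactly $k$ monominoes and the remaining {\em extra rows} have none. The monominoes cut the first row into $k+1$ {\em runs} of dominoes. The {\em length} of a run or an extra row is its number of dominoes. Below we assign separate runs and extra rows to various objects. The runs are handed out from left to right, and those left over are unrestricted.

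\begin{thm}\label{general}
Suppose that~\eqref{Q} is a polynomial, of degree $D=\sum_i(a_i-b_i)$. Let $c$ be the number of even $a_i$ plus the number of odd $b_i$. If $D=k+2j$ with $k,j\in\bbN$ and $k\ge c-1$, then $[s^kt^j]\,Q$ counts the $k$-diagrams of size $D$ which have
\begin{enumerate}
\item an extra row of length $0$ or $1$,
\item for each odd $a_i$, an extra row of length $0$ or $a_i$,
\item for each even $b_i$, an extra row of length divisible by $b_i$,
\item for each even $a_i$, a run of length less than $a_i$, and
\item for each odd $b_i$, a run of length $r$ with $\lfloor r/b_i\rfloor$ even.
\end{enumerate}
At most $m/2$ nonzero coefficients of $Q$ have $k<c-1$.
\end{thm}
\begin{proof}
Let $z$ mark dominoes. The five kinds of component have generating functions
$$
1+z,\qquad 1+z^{a_i},\qquad\frac1{1-z^{b_i}},\qquad\frac{1-z^{a_i}}{1-z},\qquad\frac1{(1+z^{b_i})(1-z)},
$$
and each of the $k+1-c$ unrestricted runs contributes $1/(1-z)$. Since $f(q)=\prod_i(1-q^{a_i})/(1-q^{b_i})$, the product of all these is the series in Lemma~\ref{extract}.

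For the last statement, $s$ divides $\{a\}$ exactly once if $a$ is even and not at all if $a$ is odd. So the smallest power of $s$ in $Q$ is $s^{c-m}$, and the exponents of $s$ increase in steps of two.
\end{proof}

For atoms we can do better, because a whole chain of factors can share a single run. Let $n\ge3$ and write $n=2^an'$ with $n'$ odd. Let $\nu=\nu(n)$ be the number of distinct primes dividing $n'$. Put $b=1$ if $a\le1$, and $b=2^{a-1}$ otherwise. The usual M\"obius product for $\Phi_n$ gives
\begin{equation}\label{phi}
\Phi_n(-z)=\prod_{d\mid n'}(1\pm z^{bd})^{\mu(n'/d)},
\end{equation}
with the minus sign exactly when $n\equiv2\pmod4$.

The numbers $bd$ for which $n'/d$ is squarefree form a Boolean lattice of rank $\nu$ under divisibility. Call $bd$ {\em positive} or {\em negative} according to the sign of $\mu(n'/d)$. Partition this lattice into $\binom{\nu}{\lfloor\nu/2\rfloor}$ symmetric chains as in~\cite{dtk}. Along a chain the signs alternate and consecutive ratios are odd primes.

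If the least element of a chain is positive, we call it the {\em foot} of the chain and denote it by $d_0$. Let $d_1<\dots<d_l$ be the elements other than the foot, where $l\ge0$. So $d_i$ has sign $(-1)^i$. The {\em digit set} of the chain is
$$
Z=\Bigl\{\sum_{i\text{ odd}}x_id_i\ :\ x_i\in\bbN,\text{ and }x_i<d_{i+1}/d_i\text{ if }i<l\Bigr\}.
$$
A $k$-diagram of size $\phi(n)$ is {\em $n$-admissible} if it has an extra row of length $0$ or $1$ together with the following components.
\begin{itemize}
\item When $n\not\equiv2\pmod4$: for each foot $d_0$, an extra row of length $0$ or $d_0$; and for each chain with $l\ge1$, a run of length $r$ such that $Z\cap[0,r]$ has an odd number of elements.
\item When $n\equiv2\pmod4$: for each foot $d_0$, a run of length less than $d_0$; and for each chain, an extra row with length in $Z$.
\end{itemize}
Let $c(n)$ be the number of runs assigned, so that $c(n)\le\binom{\nu}{\lfloor\nu/2\rfloor}$.

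\begin{thm}\label{chains}
Let $n\ge3$ and $\phi(n)=k+2j$ with $k,j\in\bbN$. If $k\ge c(n)-1$, then $[s^kt^j]\,P_n$ is the number of $n$-admissible $k$-diagrams.
\end{thm}
\begin{proof}
Fix a chain. For odd $i<l$ the ratio $d_{i+1}/d_i$ is odd, and so
$$
\frac{1\pm z^{d_{i+1}}}{1\pm z^{d_i}}=\sum_{0\le x<d_{i+1}/d_i}(\mp1)^xz^{xd_i}.
$$
When $l$ is odd, $1/(1\pm z^{d_l})$ has the same expansion with $x$ unbounded. The digits below position $i$ contribute less than $d_i$ to an element of $Z$. Hence the digits $x_i$ of $y\in Z$ are unique, and the order on $Z$ is the lexicographic order of the digits read from the top. Writing $\sigma(y)=\sum_ix_i$, we get
\begin{equation}\label{chain}
\prod_{i=1}^l(1\pm z^{d_i})^{(-1)^i}=\sum_{y\in Z}(\mp1)^{\sigma(y)}z^y .
\end{equation}

If $n\equiv2\pmod4$, then~\eqref{chain} is the generating function for the extra row of the chain, and $(1-z^{d_0})/(1-z)$ is that for the run of its foot.

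Otherwise, note that passing to the next element of $Z$ raises one digit by $1$ and resets all lower digits from their largest values to $0$. These largest values are even. So the signs in~\eqref{chain} alternate, beginning with $+$ at $y=0$. Dividing~\eqref{chain} by $1-z$ therefore gives the sum of $z^r$ over those $r$ for which $|Z\cap[0,r]|$ is odd. This is the generating function for the run of the chain, and $1+z^{d_0}$ is that for the row of its foot.

In both cases~\eqref{phi} shows that the product over all components, including the unrestricted runs, is $(1+z)\Phi_n(-z)/(1-z)^{k+1}$. Now apply Lemma~\ref{extract}.
\end{proof}

To illustrate, take $n=15$ with chains $1<3<15$ and $5$. There are two extra rows, each of length $0$ or $1$. The first run has length in $[0,3)\cup[6,9)\cup[12,\infty)$, and the second has length $r$ with $\lfloor r/5\rfloor$ even. When $k=2$ there are three dominoes to place. Putting three, two, or one of them in the first row gives $9+2\cdot6+3=24$ diagrams, which is the coefficient of $s^2t^3$ in $P_{15}$.

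Since $2^{\nu}=n^{o(1)}$, Theorem~\ref{chains} covers all but $n^{o(1)}$ of the $\phi(n)/2+1$ coefficients of $P_n$.

\section{Tilings with few monominoes}\label{sec:few}

It remains to consider the smallest powers of $s$. By homogeneity we may set $t=1$. For $n\ge3$ let $n^*$ be $2n$, $n/2$, or $n$ according as $n$ is odd, twice an odd number, or divisible by $4$. Then $\Phi_n(-z)=\Phi_{n^*}(z)$. Putting $q=-e^{-2\theta}$ in $P_n(1+q,-q)=\Phi_n(q)$ gives
\begin{equation}\label{sinh}
P_n(2\sinh\theta,1)=\prod_{d\mid n^*}(\sinh d\theta)^{\mu(n^*/d)}.
\end{equation}
Expanding the logarithm expresses the coefficients in terms of the Jordan totients
$$
J_i(n)=\sum_{d\mid n}\mu(n/d)\,d^i=n^i\prod_{p\mid n}(1-p^{-i}).
$$
Such expansions go back to Lehmer~\cite{leh}; see also~\cite{hm}.

\begin{prop}\label{two}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] If $n$ is odd, then $P_n(0,1)=1$, and $[s^2]P_n(s,1)$ counts the tilings in $\cT(n-1)$ with exactly two monominoes whose positions $i,j$ satisfy $\gcd(n,i,j)=1$.
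\item[(b)] If $\nu(n)\ge2$, then $P_n(0,1)=1$, and $[s^2]P_n(s,1)$ counts the pairs of integers $x\ge0$, $y\ge1$ with $3x+4y\le n^*$ and $\gcd(n^*,x,y)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases $n^*$ is not a prime power, so $P_n(0,1)=\Phi_{n^*}(1)=1$.

(a) It follows that $[s^2]\{n\}=\sum_{d\mid n}[s^2]P_d$ at $t=1$. The tilings in question are given by positions $0<i<j<n$ with $i$ odd and $j$ even. Dividing $n,i,j$ by their greatest common divisor shows that the counts with $\gcd(n,i,j)=1$ satisfy the same relation. The claim follows by induction.

(b) Since $\log(\sinh\theta/\theta)=\theta^2/6+O(\theta^4)$, equation~\eqref{sinh} gives $[s^2]P_n(s,1)=J_2(n^*)/24$. Let $N(d)$ count the pairs $x\ge0$, $y\ge1$ with $3x+4y\le d$. Its generating function $z^4/\bigl((1-z)(1-z^3)(1-z^4)\bigr)$ has a triple pole at $1$, and its other poles are simple and lie at twelfth roots of unity. So $N(d)-d^2/24$ is a multiple of $d$ plus a function of period $12$. The values
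$$
N(0),\dots,N(12)=0,0,0,0,1,1,1,2,3,3,4,5,6
$$
show that the multiple of $d$ is zero and that the periodic function depends only on $\gcd(d,12)$. The count we want is $\sum_{d\mid n^*}\mu(n^*/d)N(d)$. Because $n^*$ has a prime factor $p\ge5$, the periodic terms cancel in pairs $d,dp$. This leaves $J_2(n^*)/24$.
\end{proof}

\begin{cor}\label{four}
If $n\ge3$ has at most four distinct odd prime factors, and in particular if $n<15015$, then every coefficient of $P_n$ is interpreted by Theorem~\ref{chains} or Proposition~\ref{two}.
\end{cor}
\begin{proof}
If $\nu\le1$ then $c(n)\le1$, and Theorem~\ref{chains} applies to all $k$. For $2\le\nu\le4$ it is enough to show $c(n)\le4$, since Proposition~\ref{two} handles $k=0,2$. This is clear for $\nu\le3$. For $\nu=4$ there is one chain of size five with a foot, there are three of size three without one, and there are two positive singletons. So $c(n)$ is $3$ or $4$.
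\end{proof}

Part (a) of the proposition suggests that the coefficient of $s^4$ might count tilings with four monominoes which satisfy suitable coprimality conditions, and so on. We will show that this is false, even if the objects may be encoded in any way by a bounded number of integers.

A {\em linear rule} $R$ is a finite Boolean combination of conditions on integers $n,x_1,\dots,x_r$ of the forms
$$
\ell\ge0,\qquad\ell\equiv0\pmod c,\qquad\gcd(n,\ell_1,\dots,\ell_j)=1 .
$$
Here $r$ and the moduli $c$ are fixed, and the {\em forms} $\ell,\ell_1,\dots,\ell_j$ are fixed integer polynomials of degree at most one in $n,x_1,\dots,x_r$. Let $\#R(n)$ be the number of $x\in\{0,1,\dots,n\}^r$ which satisfy $R$. Linear rules count, for example, linear or circular tilings with a fixed number of monominoes, the totients $J_i(n)$, and the tilings in Proposition~\ref{two}(a).

\begin{thm}\label{norule}
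Fix an even integer $k\ge0$. There is a linear rule $R$ with $\#R(n)=[s^k]P_n(s,1)$ for all sufficiently large odd $n$ if and only if $k\le2$.
\end{thm}

The idea is that a linear rule tests the primes dividing $n$ independently. So it still has a nonnegative density if a prime is listed many times, as is allowed for Beurling's generalized primes. The formula for the coefficient does not stay nonnegative under such repetition.

We use two classical facts. First, a subset of $\bbN^{r+1}$ defined by a Boolean combination of linear inequalities and congruences is a finite disjoint union of sets
\begin{equation}\label{piece}
\{v_0+y_1v_1+\dots+y_ev_e\ :\ y\in\bbN^e\}
\end{equation}
with $v_0,\dots,v_e\in\bbN^{r+1}$ and $v_1,\dots,v_e$ linearly independent~\cite{gs,es,ito}. Second, let $\lambda_1,\dots,\lambda_e$ be positive integers with greatest common divisor $g$. By a theorem of Schur~\cite[Section 3.15]{wilf}, the number of $y\in\bbN^e$ with $\sum_i\lambda_iy_i=N$ is asymptotic to $gN^{e-1}/((e-1)!\,\lambda_1\cdots\lambda_e)$ as $N\to\infty$ through multiples of $g$.

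\begin{proof}
Proposition~\ref{two}(a) takes care of $k\le2$. Suppose that $R$ is such a rule for some $k\ge4$.

{\em Pieces.} Partition $\{(n,x):0\le x_i\le n\}$ into finitely many {\em pieces} of the form~\eqref{piece}, on each of which every inequality and congruence in $R$ has constant truth value. Pieces with $e=0$ are single points and can be ignored. On any other piece,
$$
n=\lambda(y)=\lambda_0+\lambda_1y_1+\dots+\lambda_ey_e,
$$
where $\lambda_1,\dots,\lambda_e>0$ because each $n$ has only finitely many $x$. On this piece $R$ is a Boolean combination of conditions $\gcd(\lambda(y),\ell_1(y),\dots,\ell_j(y))=1$.

For each piece consider the matrix whose rows are the coefficients, including constant terms, of $\lambda$ and of all the forms in these conditions. Choose an even $M>0$ divisible by every nonzero minor of every such matrix. Call a prime $p$ {\em good} if $p\equiv1\pmod M$. There are infinitely many good primes.

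{\em A probability.} Fix a piece. For a good prime $p$, let $H_p$ be the set of the $p^{e-1}$ points of $(\bbZ/p\bbZ)^e$ at which $\lambda$ vanishes. A point of $H_p$ {\em violates} a gcd condition if all the forms in that condition vanish there. Since $p$ divides no nonzero minor, the proportion of $H_p$ on which a given set of forms vanishes is either $0$ for all good $p$, or $p^{-\rho}$ with $\rho\in\bbN$ independent of $p$. By inclusion-exclusion, the proportion which violates no member of a given set $\Gamma$ of conditions is $F_\Gamma(1/p)$ for a polynomial $F_\Gamma$.

Let $p_1,\dots,p_h$ be good primes, where $h\ge1$ and repetitions are allowed. Choose points of $H_{p_1},\dots,H_{p_h}$ uniformly and independently, and declare a condition true if none of them violates it. Let $\pi(p_1,\dots,p_h)\ge0$ be the probability that $R$ then holds. The indicator function of a Boolean combination is a linear combination of indicator functions of conjunctions. So $\pi$ is a fixed linear combination of the products $\prod_iF_\Gamma(1/p_i)$. In particular, it is a polynomial in $1/p_1,\dots,1/p_h$.

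{\em Counting on a piece.} Now let $p_1,\dots,p_h$ be distinct, with product $n_0$. Put $n=n_0p$, where $p\to\infty$ through good primes. We claim that the number of points of the piece with $\lambda(y)=n$ which satisfy $R$ is
\begin{equation}\label{count}
\bigl(K\,\pi(p_1,\dots,p_h)+o(1)\bigr)\,n^{e-1},
\end{equation}
where $K\ge0$ depends only on the piece.

Let $g=\gcd(\lambda_1,\dots,\lambda_e)$, so that $n\equiv n_0\equiv1\pmod g$. If $\lambda_0\not\equiv1\pmod g$, then the piece has no point whose first coordinate is a product of good primes, and we take $K=0$. Otherwise take $K=g/((e-1)!\,\lambda_1\cdots\lambda_e)>0$. There are $n_0^{e-1}$ residue classes of $y$ modulo $n_0$ with $\lambda(y)\equiv0$. By Schur's theorem each contains $(K+o(1))(n/n_0)^{e-1}$ solutions of $\lambda(y)=n$. By the Chinese Remainder Theorem, $R$ holds on a proportion $\pi(p_1,\dots,p_h)$ of these classes if only the primes $p_i$ are tested.

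It remains to bound the effect of $p$. If all the forms in a condition are rational multiples of $\lambda$, then $p_1$ has already made that condition false. So $p$ matters only when it divides $\ell(y)$ for a form $\ell$ which is not a multiple of $\lambda$. This cannot happen if the linear parts of $\ell$ and $\lambda$ are proportional, since $p$ would then divide a nonzero $2\times2$ minor. If the linear parts are independent, then $\ell(y)=O(p)$ must be one of $O(1)$ multiples of $p$, and each multiple accounts for $O(n^{e-2})$ points. This proves~\eqref{count}.

{\em The coefficient.} Write $\log\cosh x=\sum_{j\ge1}\beta_jx^{2j}$, so that $\beta_1=1/2$. For odd $n\ge3$, equation~\eqref{sinh} becomes
\begin{equation}\label{cosh}
P_n(2\sinh\theta,1)=\prod_{d\mid n}(\cosh d\theta)^{\mu(n/d)}=\exp\sum_{j\ge1}\beta_jJ_{2j}(n)\,\theta^{2j}.
\end{equation}
We have $\theta=s/2+O(s^3)$. So for $n=n_0p$ as above,
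\begin{equation}\label{lead}
[s^k]P_n(s,1)=\bigl(G(1/p_1,\dots,1/p_h)+o(1)\bigr)(n/2)^k,
\end{equation}
where $G$ is the polynomial
$$
G(u_1,\dots,u_h)=[x^k]\exp\sum_{j\ge1}\beta_jx^{2j}\prod_{i=1}^h(1-u_i^{2j}).
$$

{\em Comparison.} Consider a piece with $e>k+1$. Suppose that it had a point satisfying $R$ whose first coordinate is a product $p_1\cdots p_h$ of distinct good primes. Then $K>0$ and $\pi(p_1,\dots,p_h)>0$, so~\eqref{count} would grow faster than~\eqref{lead}. Hence such pieces contribute nothing to $\#R(n_0p)$. Pieces with $e<k+1$ contribute $o(n^k)$. It follows that
$$
2^{-k}\,G(1/p_1,\dots,1/p_h)=\sum_{\text{pieces with }e=k+1}K\,\pi(p_1,\dots,p_h)
$$
for all distinct good primes $p_1,\dots,p_h$. Both sides are polynomials in the $1/p_i$, and there are infinitely many good primes. So the identity remains true when primes are repeated. Its right side is still nonnegative, and therefore $G(1/p,\dots,1/p)\ge0$ for every good prime $p$ and every number $h$ of arguments.

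Fix $\tau>0$, take $h=\lfloor\tau p^2\rfloor$, and let $p\to\infty$. Then $(1-p^{-2})^h\to\exp(-\tau)$, while $(1-p^{-2j})^h\to1$ for $j\ge2$. With $\gamma=(1-\exp(-\tau))/2$ we conclude that
$$
0\le[x^k]\exp(-\gamma x^2)\cosh x=\frac{\gamma^{k/2}}{k!}\,\mathcal H_k\Bigl(\frac1{2\sqrt\gamma}\Bigr),
$$
where $\mathcal H_k$ is the Hermite polynomial, defined by $\exp(2yz-z^2)=\sum_k\mathcal H_k(y)z^k/k!$. As $\tau$ varies, $1/(2\sqrt\gamma)$ takes every value greater than $1/\sqrt2$, which is the largest zero of $\mathcal H_2$. But the zeros of the Hermite polynomials are real and simple, and they strictly interlace~\cite[Section 3.3]{sze}. So for $k\ge4$ the polynomial $\mathcal H_k$ changes sign to the right of $1/\sqrt2$. This contradiction finishes the proof.
\end{proof}

\section{Comments and future work}

\subsection{Blocks}

The method of~\cite{bcms} divides the tilings counted by a numerator into {\em blocks}, each consisting of all completions of a partial tiling, so that the denominator divides the weight of every block. This works for $P_{pq}$ when $p$ and $q$ are distinct primes. Choose $0<a<pq$ with $q\mid a$ and $p\mid a+1$, and split $\cT(pq-1)$ according to whether a domino covers cells $a$ and $a+1$. The result is
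$$
P_{pq}=\frac{\{a+1\}}{\{p\}}\cdot\frac{\{pq-a\}}{\{q\}}+t\,\frac{\{a\}}{\{q\}}\cdot\frac{\{pq-a-1\}}{\{p\}},
$$
which is the Lucas form of the expression for $\Phi_{pq}$ given by Lam and Leung~\cite{ll}. Apart from prime powers, no other atom can be cut out of a single row in this way.

\begin{prop}
Suppose that $n$ has distinct prime factors $p,q$ and that $n\ne pq$. Then $\cT(n-1)$ has no partition into two or more blocks whose weights are all divisible by $\{n\}/P_n$.
\end{prop}
\begin{proof}
The weight of each block is a monomial times a product of polynomials $\{a\}$ with $a<n$. It is divisible by $P_{n/p}$ and $P_{n/q}$, and neither of these shares a factor with a monomial. So one $a$ is a multiple of $n/p$ and one is a multiple of $n/q$. These are different factors, since no $a$ is a multiple of $n$. Put $d=n/(pq)\ge2$. Then $P_d^2$ divides the weight of every block, and hence divides $\{n\}$. This contradicts Theorem~\ref{ST}.
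\end{proof}

\subsection{The remaining coefficients}

When $\nu(n)\ge5$ and $4\le k<c(n)-1$, the only interpretation we have is that of Theorem~\ref{main}. The first instance is $n=15015$, where this affects $3$ of the $2881$ coefficients. Theorem~\ref{norule} excludes linear rules, but not every rule that one might regard as simple. There is a further reason to expect difficulty. For odd $n$, equation~\eqref{cosh} gives
$$
[s^4]P_n(s,1)=\frac{3J_2(n)^2-2J_4(n)-4J_2(n)}{384}.
$$
So any interpretation of this coefficient yields the inequality
$$
\prod_{p\mid n}\frac{p^2+1}{p^2-1}<\frac32 .
$$
The constant is best possible, since by Euler's values of the zeta function at $2$ and $4$ the product over all odd primes equals $3/2$. Is there a simpler model for this coefficient which uses the Euclidean algorithm?

\subsection{Bijections}

Theorems~\ref{ST} and~\ref{main} imply that there is a weight-preserving bijection
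$$
\cT(n-1)\longrightarrow\prod_{d\mid n,\ d\ge2}\cX_d .
$$
We do not know a direct construction, even for prime $n$. One would give a bijective form of the factorization into atoms. It could also relate the model of Corollary~\ref{all} to the lattice path models of~\cite{bcms}.

\begin{thebibliography}{99}

\bibitem{ammr} G. Alecci, P. Miska, N. Murru, and G. Romeo, On alternative definition of Lucas atoms and their $p$-adic valuations, arXiv:2308.10216.

\bibitem{bp} A. T. Benjamin and S. S. Plott, A combinatorial approach to Fibonomial coefficients, {\em Fibonacci Quart.} 46/47 (2008/09), 7--9.

\bibitem{bcms} C. Bennett, J. Carrillo, J. Machacek, and B. E. Sagan, Combinatorial interpretations of Lucas analogues of binomial coefficients and Catalan numbers, arXiv:1809.09036.

\bibitem{ber} F. Bergeron, A $(q,t)$-overview of $q$-analogs, arXiv:2608.30979.

\bibitem{bcpt} C. Brittenham, A. Carroll, T. K. Petersen, and C. Thomas, Unimodality via alternating gamma vectors, arXiv:1601.04979.

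\bibitem{dtk} N. G. de Bruijn, C. van Ebbenhorst Tengbergen, and D. Kruyswijk, On the set of divisors of a number, {\em Nieuw Arch. Wiskunde (2)} 23 (1951), 191--193.

\bibitem{dqwz} L. Dai, D. Qiu, W. Wang, and M. Zhang, The Schur positivity of Lucas binomial differences, arXiv:2610.35465.

\bibitem{es} S. Eilenberg and M.-P. Sch\"utzenberger, Rational sets in commutative monoids, {\em J. Algebra} 13 (1969), 173--191.

\bibitem{gv} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, {\em Adv. Math.} 58 (1985), 300--321.

\bibitem{gs} S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas, and languages, {\em Pacific J. Math.} 16 (1966), 285--296.

\bibitem{hm} A. Herrera-Poyatos and P. Moree, Coefficients and higher order derivatives of cyclotomic polynomials: old and new, arXiv:1805.05207.

\bibitem{ito} R. Ito, Every semilinear set is a finite union of disjoint linear sets, {\em J. Comput. System Sci.} 3 (1969), 221--231.

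\bibitem{ll} T. Y. Lam and K. H. Leung, On the cyclotomic polynomial $\Phi_{pq}(X)$, {\em Amer. Math. Monthly} 103 (1996), 562--564.

\bibitem{leh} D. H. Lehmer, Some properties of the cyclotomic polynomial, {\em J. Math. Anal. Appl.} 15 (1966), 105--117.

\bibitem{ss} B. E. Sagan and C. D. Savage, Combinatorial interpretations of binomial coefficient analogues related to Lucas sequences, {\em Integers} 10 (2010), A52, 697--703.

\bibitem{st} B. E. Sagan and J. Tirrell, Lucas atoms, {\em Adv. Math.} 374 (2020), 107387.

\bibitem{sze} G. Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{wilf} H. S. Wilf, {\em generatingfunctionology}, 2nd ed., Academic Press, 1994.

\end{thebibliography}

\end{document}
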